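# Flat dispersion in the doped three-band Hubbard model: rigorous results at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band flattening is proved for the hole-doped three-band Hubbard model in the strongly coupled charge-transfer regime, uniformly in the lattice size and without any assumption on the many-body state. At small doping $\delta$, the low-energy electron-addition spectrum collapses onto the Fermi level. Its mean energy is at most of order $\delta$ times the effective hopping, up to exchange and thermal corrections. The copper spin fluctuations obey the same bound. Entanglement with the copper spins prevents the flat band from shrinking into finitely many Fermi pockets. When $U_d$ approaches the charge-transfer energy, the limiting spectrum is found in closed form: the flat band covers the Brillouin zone and has weight $\delta/3$ at $(\pi,0)$ and $(0,\pi)$.

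---

The weak dispersion near X $=(\pi,0)$ is one of the most prominent normal-state features of the cuprate superconductors. It extends over a much larger part of the Brillouin zone (BZ) than an ordinary saddle point would [1], and it also appears in Quantum Monte Carlo simulations [2]. Putz, Preuss, Muramatsu and Hanke [3] reproduced it in the three-band Hubbard model with the fluctuation-exchange (FLEX) approximation on a $16\times16$ lattice. They traced it to spin fluctuations and observed that its energy follows the magnetic energy scale.

Current calculations for this model still rely on approximations or on finite clusters [4]. Analytically, a bandwidth proportional to the doping is familiar from Gutzwiller and slave-boson mean-field theories [5]. Closest to the present work, Eder and Ohta, and Kohno, related the electron-addition states to spin excitations of the insulator, using quantum numbers, overlap estimates, ladder and bilayer expansions, and numerics [6]. Exact strong-coupling sum rules fix the total weight of these states [7]. To our knowledge, their flatness has not been proved at nonzero hole density.

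In this letter such a proof is given. Theorem 1 bounds the width of the addition spectrum and of the spin spectrum. Theorem 2 shows that the flat band is extended in momentum space because of the Cu spins. Theorem 3 determines its weight throughout the BZ, including X, in a further limit. No class of diagrams is selected and no analytic continuation is needed. In return, the results require strong coupling and small doping.

We take the three-band model [8] in the hole representation, on a periodic lattice of $N=L^2$ cells with $L$ even. With $\varepsilon_d=0$ and $\varepsilon_p=\Delta$,

$$
K=H-\mu N_h=\Delta N_p+U_d\sum_i n_{di\uparrow}n_{di\downarrow}+H_t-\mu N_h,\qquad
H_t=t\sum_{i\sigma}\big(d^\dagger_{i\sigma}P_{i\sigma}+{\rm h.c.}\big). \tag{1}
$$

Here $N_p$ counts the O holes, $N_h$ counts all holes, and $\langle N_h\rangle=(1+\delta)N$. The combination $P_i=p_{i+\hat x/2}-p_{i-\hat x/2}-p_{i+\hat y/2}+p_{i-\hat y/2}$ belongs to the plaquette formed by Cu site $i$ and its four oxygens. The overlap $\{P_{i\sigma},P^\dagger_{j\sigma}\}$ is $4$ for $i=j$ and $-1$ for nearest neighbors. Its eigenvalues

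$$V_{\bf k}^2=4-2\cos k_x-2\cos k_y$$

reach their maximum $8$ at M $=(\pi,\pi)$.

We assume $U_d>\Delta>0$ and $\delta\ge1/N$, and define

$$
t_1=\frac{t^2}{\Delta},\quad t_2=\frac{t^2}{U_d-\Delta},\quad g=\min(\Delta,U_d-\Delta),\quad \lambda=\frac tg,\quad w=\frac{t^2}{g},
$$

$$
\eta=\delta+\frac{\lambda^2+T/w}{\delta}. \tag{2}
$$

The energy $w$ is the effective hopping, and $\eta$ is the small parameter. If $\lambda\le\delta$ and $T\le\delta^2w$, then $\eta\le3\delta$. We often use $\lambda^2+T/w\le\delta\eta$. Throughout, $\eta$ lies below a numerical constant, and $C$ denotes numerical constants independent of $L$ and of all parameters.

Let $K|a\rangle=K_a|a\rangle$, with Gibbs weights $\pi_a$. At $T=0$ the ground states are weighted equally. For an operator $O$ put

$$
A_O(\omega)=\sum_{a,b}\pi_a|\langle b|O|a\rangle|^2\,\delta(\omega-K_b+K_a).
$$

Adding an electron means removing a hole, so the addition spectrum on the O orbitals is

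$$
A^+({\bf k},\omega)=\sum_{\nu=x,y}\sum_\sigma A_{p_{{\bf k}\nu\sigma}}(\omega).
$$

The Cu contribution at low energy will be shown to be negligible. The local spin spectrum is $S(\omega)=A_{S^z_i}(\omega)$.

The method has three steps. The first is the usual canonical transformation [9], with all remainders kept. Call an empty or doubly occupied Cu site a defect, and let $N_0$ and $N_2$ count the two kinds. With $m=\mu-\Delta$,

$$
K=-\Delta N-mN_h+D+H_t,\qquad D=\Delta N_0+(U_d-\Delta)N_2\ge g(N_0+N_2).
$$

Write $H_t=t\sum_i(a_i+b_i+{\rm h.c.})$, where

$$
a_i=\sum_\sigma P^\dagger_{i\sigma}d_{i\sigma}(1-n_{di,-\sigma}),\qquad b_i=\sum_\sigma d^\dagger_{i\sigma}n_{di,-\sigma}P_{i\sigma}.
$$

These operators raise $D$ by $\Delta$ and $U_d-\Delta$, respectively. The generator

$$\Theta=\sum_i\Big[\frac t\Delta a_i+\frac t{U_d-\Delta}b_i-{\rm h.c.}\Big]$$

therefore satisfies $[\Theta,D]=-H_t$, and

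$$
\tilde K=e^\Theta Ke^{-\Theta}=-\Delta N-mN_h+D+\sum_{n\ge1}\frac{n}{(n+1)!}\,{\rm ad}_\Theta^n H_t. \tag{3}
$$

A plaquette overlaps five plaquettes, including itself. Hence ${\rm ad}^n_\Theta H_t$ consists of at most $N5^nn!$ terms, each of norm at most $Ct(C\lambda)^n$ and supported on at most $n+1$ plaquettes.

Project each term with $n=1,2$ onto single occupancy of the Cu sites it involves. The terms with $n=2$ vanish, since they change the parity of the Cu charge. The terms with $n=1$ on two different plaquettes also vanish, since they change the charge of both Cu sites. What remains on plaquette $i$ is

$$
-t_1a_i^\dagger a_i-t_2b_i^\dagger b_i=-4t_1+P_i^\dagger\big[(t_1+t_2)E_i-t_2\big]P_i ,
$$

where $E_i$ exchanges the spin of the O hole with Cu spin $i$. This defines a Hamiltonian for one O hole and $N$ Cu spins,

$$
h=\sum_i|P_i\rangle\langle P_i|\otimes\big[(t_1+t_2)E_i-t_2\big],\qquad \|h\|\le24w. \tag{4}
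$$

Its lowest eigenvalue is denoted by $\varepsilon_0$. We shall not need to know it.

Any one-hole operator $x$ can be lifted to the full Hilbert space as

$$\hat x=\sum_{\alpha\beta}p^\dagger_\alpha\Phi(x_{\alpha\beta})p_\beta ,\qquad \alpha=(j,\sigma).$$

The map $\Phi$ acts site by site. It leaves a Cu spin operator unchanged on singly occupied states and replaces it by half its trace on defect states. Since $\Phi$ is unital and completely positive, $\hat 1=N_p$, and $x\ge0$ implies $\hat x\ge0$.

Equation (3) now reads

$$
\tilde K=-(\Delta+4t_1)N-mN_h+D+\hat h+W+R. \tag{5}
$$

Here $R$ collects the orders $n\ge3$, so $\|R\|\le CNw\lambda^2$. The operator $W$ is a sum of at most $CN$ local terms $W'$ of norm at most $Cw$. Each satisfies $\Pi W'\Pi=0$, where $\Pi$ excludes defects on at most three Cu sites.

From now on, brackets denote the Gibbs state of $\tilde K$. Let $\rho$ be its defect density and $n_p=\langle N_p\rangle/N$, so that $|n_p-\delta|\le\rho$. The decomposition $W'=(1-\Pi)W'+\Pi W'(1-\Pi)$ and the Schwarz inequality give $|\langle W'\rangle|\le Cw\sqrt\rho$. The same bound holds for $p_\alpha^\dagger[W',p_\alpha]$ and $S_i^z[W',S_i^z]$, because $p_\alpha$ and $S_i^z$ commute with $\Pi$. In $R$, summing over such commutators costs a factor $C(n+1)$ in order $n$, which leaves the series convergent. Thus, for $Z=W+R$,

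$$
|\langle Z\rangle|+\Big|\sum_\alpha\langle p^\dagger_\alpha[Z,p_\alpha]\rangle\Big|+\Big|\sum_i\langle S^z_i[Z,S^z_i]\rangle\Big|\le CNw(\sqrt\rho+\lambda^2). \tag{6}
$$

The second step is a trial state. For $\delta'=0$ or $1/N\le\delta'\le1/100$, there is a defect-free state with $\delta'N$ oxygen holes on average and

$$
\langle\hat h\rangle_{\rm trial}\le\delta'N(\varepsilon_0+Cw\delta'). \tag{7}
$$

The case $\delta'=0$ is trivial. Otherwise we use a standard localization argument [10]. Let $\ell\ge2$ be the largest integer with $4(\ell+3)^2\delta'\le1$. Put $\chi=(2/\ell)\cos(\pi x/\ell)\cos(\pi y/\ell)$ for $|x|,|y|\le\ell/2$, and $\chi=0$ elsewhere. The lattice translates $\chi_a$ obey $\sum_a\chi_a^2=1$ on the O sites. Between O sites $j$ and $j'$, the operator $\sum_a\chi_ah\chi_a-h$ has the matrix element

$$-\tfrac12h_{jj'}\sum_a[\chi_a(j)-\chi_a(j')]^2 .$$

Its norm is therefore at most $Cw/\ell^2\le Cw\delta'$. Applying a suitable $\chi_a$ to a ground state of $h$ and normalizing thus gives a state of energy at most $\varepsilon_0+Cw\delta'$.

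This energy depends only on the reduced state of the hole and the Cu spins in a block of side $\ell+3$. At least $N/[4(\ell+3)^2]\ge\delta'N$ disjoint blocks fit on the lattice. Fill each block independently with a copy of the reduced state, with the probability that gives density $\delta'$. Put an up spin on every remaining Cu site. The block energies add, which proves (7).

The third step compares the two states. The entropy is at most $N\ln64$, so the Gibbs variational principle gives $\langle\tilde K\rangle\le\langle\tilde K\rangle_{\rm trial}+NT\ln64$. In the trial state, $D$ and $W$ have zero expectation. Define the excess energy $e=\langle\hat h\rangle/N-\varepsilon_0n_p$, which is nonnegative because $h\ge\varepsilon_0$. Equations (5)–(7) yield

$$
g\rho+e+(m-\varepsilon_0)(\delta'-\delta)\le Cw\big(\delta'^2+\lambda^2+T/w+\sqrt\rho\big).
$$

The last term is absorbed by $Cw\sqrt\rho\le g\rho/2+C^2w\lambda^2/2$. Choosing $\delta'=\delta$, $2\delta$ and $0$ in turn, we find

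$$
\rho\le C\lambda^2\delta\eta,\qquad e\le Cw\delta\eta,\qquad |m-\varepsilon_0|\le Cw\eta. \tag{8}
$$

Both the chemical potential and the energy per hole are pinned to $\varepsilon_0$. This forces the spectrum to be flat.

**Theorem 1.** *For every ratio $U_d/\Delta>1$,*

$$
\frac1N\sum_{\bf k}\int A^+({\bf k},\omega)\,d\omega=\delta\,[1+O(\sqrt\eta)], \tag{9}
$$

$$
\frac1N\sum_{\bf k}\int\min(|\omega|,w)\,A^+({\bf k},\omega)\,d\omega\le C\delta\,\eta w. \tag{10}
$$

*The spin spectrum has total weight $1/4+O(\eta)$ and satisfies*

$$
\int\min(|\omega|,w)\,S(\omega)\,d\omega\le C\eta w. \tag{11}
$$

*Proof.* Let $\tilde A_O$ be the spectrum of $O$ computed with $\tilde K$. Its first moment is $\langle O^\dagger[\tilde K,O]\rangle$. Transitions with $\omega<0$ have $\pi_a=\pi_be^{-|\omega|/T}$, and $2|\omega|e^{-|\omega|/T}\le T$. Consequently

$$
\int|\omega|\tilde A_O\,d\omega\le\langle O^\dagger[\tilde K,O]\rangle+T\|O\|^2 .
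$$

The operator $D$ commutes with $p_\alpha$. The operator $\hat h$ is bilinear in the O fermions, with coefficients that commute with them, so $\sum_\alpha p_\alpha^\dagger[\hat h,p_\alpha]=-\hat h$. This is a sum rule of Galitskii–Migdal type [11]. Together with (6) and (8) it gives

$$
\frac1N\sum_\alpha\int|\omega|\tilde A_{p_\alpha}d\omega\le(m-\varepsilon_0)n_p-e+Cw(\sqrt\rho+\lambda^2)+4T\le Cw\delta\eta. \tag{12}
$$

The physical spectrum of $p_\alpha$ is $\tilde A_{p_\alpha+q_\alpha}$, where $q_\alpha=e^\Theta p_\alpha e^{-\Theta}-p_\alpha$ has norm at most $\|[\Theta,p_\alpha]\|\le C\lambda$. For any $f\ge0$, the quantity $(\int f\tilde A_O\,d\omega)^{1/2}$ is a seminorm in $O$. Take $f=\min(|\omega|,w)$ and use Parseval's identity. The left side of (10) is then at most twice (12) plus $Cw\lambda^2$, which proves (10).

Let $n_{\bf k}=\int A^+({\bf k},\omega)\,d\omega$ and $\tilde n_{\bf k}=\sum_{\nu\sigma}\langle p^\dagger_{{\bf k}\nu\sigma}p_{{\bf k}\nu\sigma}\rangle$. The Schwarz inequality and Parseval's identity give

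$$
\frac1N\sum_{\bf k}|n_{\bf k}-\tilde n_{\bf k}|\le C\lambda(\sqrt{n_p}+\lambda)\le C\delta\sqrt\eta. \tag{13}
$$

With $|n_p-\delta|\le\rho$, this implies (9).

The spin $S_i^z$ commutes with $D$, with $N_h$, and with all terms of $\hat h$ except that of plaquette $i$. This term contributes at most $Cw\sum_\sigma\langle P^\dagger_{i\sigma}P_{i\sigma}\rangle\le Cw\delta$ to the first moment. Equation (6) controls the rest, and $\langle (S_i^z)^2\rangle=(1-\rho)/4$. Undoing the transformation as above proves the statements on $S(\omega)$. ∎

By (10), all but a fraction $C\sqrt\eta$ of the addition weight lies in the window $|\omega|\le\sqrt\eta\,w$. If $A^+$ contains a branch $Z_{\bf k}\delta(\omega-\epsilon_{\bf k})$ with $Z_{\bf k}\ge z\delta$ on a set $\Omega$, then

$$\frac1N\sum_{{\bf k}\in\Omega}\min(|\epsilon_{\bf k}|,w)\le C\eta w/z .$$

For $\eta\le3\delta$, this establishes the mean-field scaling [5] as an upper bound for the exact model. Theorem 1 also holds with an additional nearest-neighbor O–O hopping $|t_{pp}|\le w$. That term joins $h$, its first commutator with $\Theta$ joins $W$, and the higher commutators join $R$.

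No dispersive band is hidden in the Cu orbital. The exact relation $[K,P_{\bf k}]=mP_{\bf k}-tV_{\bf k}^2d_{\bf k}$ bounds the Cu addition spectrum by $(m-\omega)^2A^+/(t^2V^2_{\bf k})$. By (8), this is $O(\lambda^2)A^+/V_{\bf k}^2$ at energies of order $w$.

Band theory behaves differently. For $U_d<2\Delta$ and small $\lambda$ and $\delta$, the paramagnetic Hartree-Fock hole band disperses as $-t^2V^2_{\bf k}/(\Delta-U_d/2)$. At the ratio $U_d/\Delta=3/2$ of Ref. [3], its addition states keep a width of about $8w$ as $\delta\to0$.

A rigid band with small hole pockets would, however, also satisfy (10). To exclude this, consider the weight inside the flat window,

$$
I({\bf k})=\int_{|\omega|\le\sqrt\eta\,w}A^+({\bf k},\omega)\,d\omega .
$$

The functional $x\mapsto\langle\hat x\rangle/\langle N_p\rangle$ is positive and normalized, so it is a state of the one-hole problem (4). Represent it by a unit vector $\psi$, adding an auxiliary system on which no operator acts. By (8),

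$$
\langle\psi|h|\psi\rangle\le\varepsilon_0+Cw\eta. \tag{14}
$$

By (10) and (13), the distribution $I({\bf k})/(\delta N)$ differs from the distribution of the hole momentum in $\psi$ by at most $C\sqrt\eta$ in total variation. It therefore suffices to study one-hole states obeying (14).

Put $\varphi_i=\langle P_i|\psi\rangle$, so that $\|\varphi\|^2=\sum_i\|\varphi_i\|^2\le8$. Let $|s_i\rangle$ be the singlet of the hole spin and Cu spin $i$, and define $(B\psi)_i=\sqrt2\langle s_i|\varphi_i\rangle$. This is a state of the Cu spins with a vacancy at $i$. Since $E_i=1-2|s_i\rangle\langle s_i|$,

$$
\langle\psi|h|\psi\rangle=-t_2\|\varphi\|^2+(t_1+t_2)\sum_i\langle\varphi_i|E_i|\varphi_i\rangle=t_1\|\varphi\|^2-(t_1+t_2)\|B\psi\|^2. \tag{15}
$$

For $i\ne j$ one has $\langle s_i|s_j\rangle=\tau_{ij}/2$, where the unitary $\tau_{ij}$ moves the spin at $i$ into the vacancy at $j$. Thus $BB^\dagger$ has diagonal elements $8$ and nearest-neighbor elements $-\tau_{ij}$, which is the known mapping of singlets onto vacancies [12]. It follows that

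$$
\langle f|12-BB^\dagger|f\rangle=\sum_{\langle ij\rangle}\|f_i+\tau_{ij}f_j\|^2\ge0. \tag{16}
$$

In a vector $B^\dagger f/\sqrt{12}$, the hole has momentum ${\bf k}$ with weight $V_{\bf k}^2u_{\bf k}/12$, where $u_{\bf k}\ge0$ and

$$
\sum_{\bf k}e^{i{\bf k}\cdot{\bf r}}u_{\bf k}=\begin{cases}2\|f\|^2,&{\bf r}=0,\\ \sum_i\langle f_i|\tau_{i,i+{\bf r}}f_{i+{\bf r}}\rangle,&{\bf r}\ne0.\end{cases} \tag{17}
$$

Choose $f_i=(-1)^{i_x+i_y}N^{-1/2}|\!\uparrow\cdots\uparrow\rangle$, which gives a polaron of Emery–Reiter type [12]. Then (16) vanishes, $\|B\psi\|^2=12$, and $u_{\bf k}=1/N+\delta_{{\bf k},{\rm M}}$. Also $\|\varphi\|^2=\sum_{\bf k}V^4_{\bf k}u_{\bf k}/12=(20+64)/12=7$. Equation (15) yields

$$
\varepsilon_0\le-12t_2-5t_1. \tag{18}
$$

For the actual state $\psi$, Eqs. (14), (15) and (18) now imply

$$
\sum_i\langle\varphi_i|E_i|\varphi_i\rangle\le-4+C\eta. \tag{19}
$$

The left side would be nonnegative for any frozen configuration of Cu spins. Equation (19) therefore measures quantum spin fluctuations, and it is what spreads the flat band over the BZ.

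**Theorem 2.** *For each integer $s\ge1$ there are numbers $r_s,\eta_s>0$, depending only on $s$, with the following property. For every ratio $U_d/\Delta>1$, every $\eta\le\eta_s$ and every union $\Omega$ of $s$ disks of radius $r_s$,*

$$
\frac1N\sum_{{\bf k}\notin\Omega}I({\bf k})\ge\frac\delta{25}.
$$

The radius $r_s$ does not shrink with the doping, whereas that of a Fermi pocket is of order $\sqrt\delta$.

*Proof.* Set $n=200$, $q=10^6$ and $r_s=\pi q^{-s-1}$. Dirichlet's approximation theorem provides an integer $1\le a\le q^s$ such that $ak_x$ lies within $2\pi/q$ of a multiple of $2\pi$ at every disk center. With ${\bf r}=(a,0)$ we then have $|e^{i{\bf k}\cdot{\bf r}}-1|\le3\pi/q$ on $\Omega$. Since $L^2\ge1/\delta\ge1/\eta$, we may assume $L>nq^s$.

Split $\varphi=\varphi'+\varphi''$ according to whether the hole momentum lies in $\Omega$. If $y$ is the weight of $\psi$ outside $\Omega$, then $\|\varphi'\|^2\le8(1-y)$ and $\|\varphi''\|^2\le8y$.

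Shifting the hole coordinate by $l{\bf r}$ changes $\varphi'$ by at most $(3\pi l/q)\|\varphi'\|$ in norm. Replacing $E_i$ by $E_{i+l{\bf r}}$ therefore changes $\sum_i\langle\varphi'_i|E_i|\varphi'_i\rangle$ by at most $(6\pi l/q)\|\varphi'\|^2$. On the other hand, addition of angular momenta gives

$$\sum_{l=0}^{n-1}E_{i+l{\bf r}}=\frac n2+2\,{\bf s}\cdot\sum_{l=0}^{n-1}{\bf S}_{i+l{\bf r}}\ge-1,$$

where ${\bf s}$ is the hole spin. Averaging over $l$, we obtain

$$
\sum_i\langle\varphi'_i|E_i|\varphi'_i\rangle\ge-\Big(\frac1n+\frac{3\pi n}q\Big)\|\varphi'\|^2\ge-0.01\,\|\varphi'\|^2 .
$$

Since $\|E_i\|=1$, the left side of (19) is at least $-8[0.01+2\sqrt{y(1-y)}+y]$. For $y\le1/20$ this exceeds $-3.97$, which contradicts (19) at small $\eta$. Hence $y>1/20$. Passing from $\psi$ to $I({\bf k})$ costs at most $C\sqrt\eta$. ∎

Finally, the whole distribution can be determined when $\kappa=(U_d-\Delta)/\Delta=t_1/t_2$ is small.

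**Theorem 3.** *Let $\eta\to0$ and $\kappa\to0$ in any manner. For every continuous function $G$ on the BZ,*

$$
\frac1{\delta N}\sum_{\bf k}G({\bf k})I({\bf k})\longrightarrow\frac23\,G({\rm M})+\int\frac{d^2k}{(2\pi)^2}\,G({\bf k})\,\frac{2-\cos k_x-\cos k_y}{6}. \tag{20}
$$

*Proof.* Let $\gamma=12-\|B\psi\|^2$. Equations (14)–(16) and (18) give $0\le\gamma\le7\kappa+C\eta$. Put $f=B\psi/\sqrt{12}$. From $0\le B^\dagger B\le12$ we obtain

$$
\|f\|^2=1-\frac\gamma{12},\qquad\Big\|\psi-\frac{B^\dagger f}{\sqrt{12}}\Big\|^2\le\frac\gamma{12},\qquad\langle f|12-BB^\dagger|f\rangle\le\gamma .
$$

For $F_i=(-1)^{i_x+i_y}f_i$, the last inequality reads $\sum_{\langle ij\rangle}\|F_i-\tau_{ij}F_j\|^2\le\gamma$.

Fix ${\bf r}\ne0$ and a rectangle $\Lambda$ containing $0$ and ${\bf r}$, with at least three sites on each side. We use the connectivity property behind Nagaoka's theorem [13]. Closed tours of a vacancy on such a rectangle generate all even permutations of the other sites [14]. Two of the spins are always equal, so nearest-neighbor moves connect all configurations in $\Lambda$ with the same total $S^z$.

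The form $\sum_{\langle ij\rangle\subset\Lambda}\|F_i-\tau_{ij}F_j\|^2$ therefore vanishes only on amplitudes that are constant in each $S^z$ sector. For these amplitudes, $F_0=\tau_{0{\bf r}}F_{\bf r}$. The space is finite-dimensional, so there is a constant $C_{\bf r}$ with

$$
\|F_0-\tau_{0{\bf r}}F_{\bf r}\|^2\le C_{\bf r}\sum_{\langle ij\rangle\subset\Lambda}\|F_i-\tau_{ij}F_j\|^2 .
$$

This inequality is unchanged when the spins outside $\Lambda$ and the auxiliary system are included. Summing over translations gives

$$\sum_i\|F_i-\tau_{i,i+{\bf r}}F_{i+{\bf r}}\|^2\le C_{\bf r}|\Lambda|\gamma\to0 .$$

The Fourier coefficients (17) thus tend to $2$ for ${\bf r}=0$ and to $(-1)^{r_x+r_y}$ otherwise. Hence the positive measure $u$ converges weakly to $d^2k/(2\pi)^2$ plus a unit point mass at M. Multiplication by $V^2_{\bf k}/12$ gives (20). ∎

According to (20), two thirds of the weight concentrate at M. The remaining third forms a band that is dispersionless on the scale $w$ and covers the whole BZ. Averaged over a small neighborhood of $(\pi,0)$ or $(0,\pi)$, its weight approaches $\delta/3$. In the polaron state used for (18), this third is exactly the component with one reversed Cu spin. The added electron transfers its momentum to the spin system, as in the non-quasiparticle states of itinerant ferromagnets [15]. Here the spin background has been derived rather than assumed. It is locally ferromagnetic in this limit, so the antiferromagnetic modes that dominate in Ref. [3] are not necessary for a flat band.

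These results have definite limits. The constants $C$ have not been evaluated, and the parameter set $U_d=6t$, $\Delta=4t$ of Ref. [3] has $\lambda=1/2$, outside the controlled range. The theorems concern electron addition, not photoemission, and they do not assert that the flat band is a sharp pole. Equations (10) and (11) give a common upper bound on the band energy and the spin energy, not their equality. Nonzero weight near X itself is proved only for small $\kappa$, whereas Theorems 1 and 2 hold for every $U_d/\Delta>1$.

To summarize, the interaction-induced flat dispersion found numerically within FLEX has a rigorous counterpart in the three-band Hubbard model at strong coupling and small nonzero doping. The addition spectrum and the Cu spin spectrum both collapse to the scale $\eta w$. Quantum spin fluctuations prevent the flat band from reducing to Fermi pockets, and for $U_d$ close to $\Delta$ its weight is given by Eq. (20).
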